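\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\pd}{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hf}{{\hat f}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Kac-Schwarz Operators and Spin Hurwitz Numbers]
{BKP-Wave Functions, Kac-Schwarz Operators, and Spin Hurwitz Numbers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ji, Wang and Yang expressed the span of the derivatives of a BKP-wave function
through affine coordinates,
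and used this to find a pair of Kac-Schwarz operators
for spin single Hurwitz numbers with completed cycles.
We give short proofs of both theorems.
The first is read off from the linear relations among the vectors $\phi_n|v\rangle$,
where $|v\rangle$ is the fermionic state of the tau-function.
The second, including the explicit action of both operators on the normalized basis,
follows by conjugating the three commutators of $z$, $\pd_z$,
and the projection onto polynomials.
Neither Wick's theorem nor Schur $Q$-functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give short proofs of the two main theorems of
Ji, Wang and Yang \cite{jwy},
which concern the wave functions of the BKP hierarchy
and the Kac-Schwarz operators of spin Hurwitz theory.

\subsection{BKP-wave functions and affine coordinates}

Consider the space of formal Laurent series
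\begin{equation*}
\cH=\cH_+\oplus\cH_-,
\qquad \cH_+=\bC[z],
\qquad \cH_-=z^{-1}\bC[[z^{-1}]],
\end{equation*}
and let $\pi_+$ be the projection onto $\cH_+$ along $\cH_-$.
A BKP tau-function $\tau(\bm t)$ in the times $\bm t=(t_1,t_3,\cdots)$,
normalized by $\tau(0)=1$, has the wave function \cite{djkm}
\begin{equation}
\label{eq-wave}
w_B(\bm t;z)=e^{t_1z+t_3z^3+\cdots}\cdot
\frac{\tau(t_1-\frac{2}{z},t_3-\frac{2}{3z^3},\cdots)}{\tau(\bm t)},
\end{equation}
and hence determines a subspace
\begin{equation}
\label{eq-U}
U_\tau=\Span\big\{\pd_{t_1}^kw_B(0;z)\big\}_{k\geq 0}\subset\cH.
\end{equation}
This subspace has a unique basis $\{\Phi_k\}_{k\geq0}$ with $\Phi_k\in z^k+\cH_-$
(see Lemma \ref{lem-wave}), which we call the normalized basis.
The tau-function is also encoded by an antisymmetric matrix $(a_{n,m})_{n,m\geq0}$
of BKP-affine coordinates \cite{hb,wy}.
The first theorem compares the two descriptions (see \S\ref{sec-wave-affine}):

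\begin{Theorem}[{\cite[Theorems 1.1 and 3.2]{jwy}}]
\label{thm-intro-wave}
For every BKP tau-function with $\tau(0)=1$,
\begin{equation*}
\begin{split}
U_\tau
&=\Span\Big\{z^k+a_{k,0}+\sum_{i\geq1}2(-1)^ia_{k,i}z^{-i}\Big\}_{k\geq0}\\
&=\Span\Big\{z^k+\sum_{i\geq1}2(-1)^i(a_{k,i}-a_{k,0}a_{0,i})z^{-i}\Big\}_{k\geq0}.
\end{split}
\end{equation*}
\end{Theorem}

\subsection{Kac-Schwarz operators for spin single Hurwitz numbers}

An operator on $\cH$ which preserves $U_\tau$ is called a Kac-Schwarz operator
of type $B$ for $\tau$, after \cite{ks}.
An operator which kills $\Phi_0=w_B(0;z)$ is called a quantum spectral curve.

Spin Hurwitz numbers, due to Eskin, Okounkov and Pandharipande \cite{eop},
count branched covers with a sign given by the parity of a theta characteristic.
Fix an even integer $r>0$.
The spin single Hurwitz numbers with completed $(r+1)$-cycles are generated by
a BKP tau-function $\tau^{(r,\vartheta)}$ with two parameters $\beta$ and $p$,
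see \cite{gkl,le} and \S\ref{sec-spin-tau}.
Put
\begin{equation}
\label{eq-f}
f(k)=\beta\frac{k^{r+1}}{r+1},\qquad k\in\bZ,
\end{equation}
and, for $l\in\bZ$,
\begin{equation}
\label{eq-E}
E_l=\exp\Big(\frac{l\beta}{r+1}\sum_{i=0}^r
z^{-l}(z\pd_z)^iz^l(z\pd_z)^{r-i}\Big).
\end{equation}
Each $E_l$ is diagonal on the monomials $z^k$ and acts on $\cH$ term by term.
The second theorem is the following (see \S\ref{sec-KS}):

\begin{Theorem}[{\cite[Theorems 1.2 and 5.1]{jwy}}]
\label{thm-intro-KS}
The operators
\begin{equation}
\label{eq-PQ}
P=E_1\pd_z-pE_2z^{-2},\qquad Q=E_{-1}z
\end{equation}
are Kac-Schwarz operators for $\tau^{(r,\vartheta)}$, and $[P,Q]=1$.
They act on the normalized basis by
\begin{equation}
\label{eq-action}
\begin{split}
P\Phi_k&=ke^{f(k)-f(k-1)}\Phi_{k-1}-pe^{f(k)-f(k-2)}\Phi_{k-2},\\
Q\Phi_k&=e^{f(k)-f(k+1)}\Phi_{k+1}-\frac{p^{k+1}e^{f(k)}}{(k+1)!}\Phi_0
\end{split}
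\end{equation}
for all $k\geq0$, where $\Phi_{-1}=\Phi_{-2}=0$.
In particular, $P\Phi_0=0$.
\end{Theorem}

We show that this theorem is the conjugate, by one explicit operator $G$,
of the three identities
\begin{equation}
\label{eq-three}
[\pd_z,z]=1,\qquad [\pd_z,\pi_+]=0,\qquad [\pi_+,z]=\Res.
\end{equation}
Here $\Res h$ is the coefficient of $z^{-1}$ in $h\in\cH$, viewed as a constant series.

\subsection{Comparison with earlier proofs}

In \cite{jwy}, Theorem \ref{thm-intro-wave} is proved by
expanding the covectors $\langle0|\phi_0H_1^k$ inductively in fermions
and reducing the resulting correlators by Wick's theorem.
The affine coordinates of $\tau^{(r,\vartheta)}$ are then found from
its Schur $Q$-expansion and a product formula for special values of Schur $Q$-functions.
Finally, \eqref{eq-action} is checked coefficient by coefficient.
Wang, Yang and Zhang \cite{wyz} apply the same method to the
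generalized Br\'ezin-Gross-Witten model.

Constructing Kac-Schwarz operators by conjugation is an established idea.
For ordinary Hurwitz numbers see Alexandrov \cite{al1},
Alexandrov-Lewa\'nski-Shadrin \cite{als},
and Alexandrov-Chapuy-Eynard-Harnad \cite{aceh}.
Pairs of the form $(G\pd_zG^{-1},GzG^{-1})$ are studied in general in \cite{al2}.
The work closest to ours is Alexandrov's paper \cite{al3}.
Starting from the correspondence between tau-functions and the BKP Sato Grassmannian,
he shows how exponentials of the algebra $w^B_{1+\infty}$ move a point of the Grassmannian
\cite[Lemma 4.1]{al3},
and he finds bases and Kac-Schwarz operators for hypergeometric tau-functions
with rational weights.
The inclusion $U_\tau\subset G\cH_+$ in \S\ref{sec-spin-basis} is an instance of his lemma,
and the idea of moving the fermionic field through the group element is the same as his.
We check this inclusion directly from two commutators,
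without the Grassmannian correspondence or $w^B_{1+\infty}$.

That lemma describes the space $U_\tau$,
whereas Theorem \ref{thm-intro-wave} and \eqref{eq-action} are statements about
its normalized basis, and this is where the computations of \cite{jwy} lie.
We remove them by two observations.
First, each $\Phi_k$ is a matrix element of the fermionic field,
and the covector in this matrix element never has to be computed.
This replaces the induction and Wick's theorem.
Second, one can conjugate $\pi_+$ together with $z$ and $\pd_z$.
This gives \eqref{eq-action} without knowing the coefficients of the $\Phi_k$,
so that Theorem \ref{thm-intro-KS} no longer depends on Theorem \ref{thm-intro-wave},
on affine coordinates, or on Schur $Q$-functions.
Apart from the fermionic expressions for the tau-functions,
which are also the starting point of \cite{jwy},
our proofs quote only the classical formula \eqref{eq-bf}.

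The paper proceeds as follows.
Notation is fixed in \S\ref{sec-pre},
and Theorem \ref{thm-intro-wave} is proved in \S\ref{sec-wave}.
In \S\ref{sec-spin} we find the normalized basis for $\tau^{(r,\vartheta)}$,
with the affine coordinates as a corollary.
Theorem \ref{thm-intro-KS} is proved in \S\ref{sec-KS}.

\section{Preliminaries on Neutral Fermions}
\label{sec-pre}

This section collects the standard facts that we use,
in the conventions of \cite{jwy}.
We treat $\beta$ and $p$ as complex numbers.
To treat them as formal variables, replace $\bC$ by $\bC[[\beta,p]]$ throughout.

\subsection{The fermionic Fock space}

The neutral fermions $\phi_n$, $n\in\bZ$, obey
$\phi_m\phi_n+\phi_n\phi_m=(-1)^m\delta_{m+n,0}$, and therefore
\begin{equation}
\label{eq-comm}
[\phi_a\phi_b,\phi_c]=(-1)^c(\delta_{b+c,0}\,\phi_a-\delta_{a+c,0}\,\phi_b).
\end{equation}
The vacuum satisfies $\phi_n|0\rangle=0$ for $n<0$,
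and the Fock space $\cF_B$ consists of the formal linear combinations of the basis vectors
\begin{equation*}
\phi_{k_1}\cdots\phi_{k_n}|0\rangle,\qquad k_1>\cdots>k_n\geq0.
\end{equation*}
A vector is even if only even $n$ occur in it.
By a covector we mean a \emph{finite} linear combination of the coefficient functionals
of this basis.
For example, $\langle0|$ takes the coefficient of $|0\rangle$.
The fermionic field and the bosons are
\begin{equation*}
\phi(z)=\sum_{k\in\bZ}\phi_kz^k,
\qquad
H_n=\frac12\sum_{i\in\bZ}(-1)^{i+1}\phi_i\phi_{-i-n}\quad(n\text{ odd}).
\end{equation*}

Infinite sums are controlled by the energy $k_1+\cdots+k_n$.
There are finitely many basis vectors of each energy,
and $\phi_k$ and $H_n$ shift the energy by $k$ and $-n$ respectively.
We will conjugate by $e^X$ only when $X$ is diagonal or strictly raises the energy.
In both cases $e^{\pm X}$ acts on vectors and on covectors,
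and the usual formula $e^X\phi_ke^{-X}=e^{\ad X}\phi_k$ holds in each matrix entry.

\subsection{Tau-functions, wave functions, and affine coordinates}
\label{sec-pre-tau}

Let $|v\rangle\in\cF_B$ be even, with $\langle0|v\rangle=1$, and put
\begin{equation}
\label{eq-tau}
\tau(\bm t)=\langle0|\Gamma_+^B(\bm t)|v\rangle,
\qquad
\Gamma_+^B(\bm t)=\exp(t_1H_1+t_3H_3+\cdots).
\end{equation}
Define $w_B$ and $U_\tau$ by \eqref{eq-wave} and \eqref{eq-U}.
The boson-fermion correspondence \cite{djkm} (see also \cite[\S2.2]{as})
gives the identity
\begin{equation}
\label{eq-bf}
w_B(\bm t;z)=\frac{2}{\tau(\bm t)}\langle0|\phi_0\Gamma_+^B(\bm t)\phi(z)|v\rangle
\end{equation}
of formal series in $\bm t$ with coefficients in $\cH$.

The BKP tau-functions with $\tau(0)=1$ are the series \eqref{eq-tau} for which
\begin{equation}
\label{eq-A}
|v\rangle=e^A|0\rangle,
\qquad A=\sum_{n,m\geq0}a_{n,m}\phi_m\phi_n,
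\qquad a_{n,m}=-a_{m,n}.
\end{equation}
The numbers $a_{n,m}$ are by definition the BKP-affine coordinates of $\tau$,
see \cite[\S7.3]{hb} and \cite{wy}.

\section{Wave Functions and BKP-Affine Coordinates}
\label{sec-wave}

In this section we write the elements of $U_\tau$ as matrix elements of $\phi(z)$,
and deduce Theorem \ref{thm-intro-wave}.

\subsection{Matrix elements of the fermionic field}

Each of the two formulas for the wave function gives one property of $U_\tau$:

\begin{Lemma}
\label{lem-wave}
Let $|v\rangle$ and $\tau$ be as in \eqref{eq-tau}. Then:
\begin{enumerate}
\item[(i)] $U_\tau$ has a unique basis $\{\Phi_k\}_{k\geq0}$ with $\Phi_k\in z^k+\cH_-$;
\item[(ii)] every element of $U_\tau$ equals $\langle\ell|\phi(z)|v\rangle$
for some covector $\langle\ell|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq-wave} we have $w_B(t_1,0,0,\cdots;z)=e^{t_1z}(1+O(z^{-1}))$,
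so $\pd_{t_1}^kw_B(0;z)=z^k+O(z^{k-1})$.
Hence $\pi_+:U_\tau\to\cH_+$ is bijective, which is (i).
By \eqref{eq-bf} and the Leibniz rule,
$\pd_{t_1}^kw_B(0;z)$ is a linear combination of the series
$\langle0|\phi_0H_1^j\phi(z)|v\rangle$ with $j\leq k$, which gives (ii).
\end{proof}

\subsection{The normalized basis in affine coordinates}
\label{sec-wave-affine}

By (ii), a linear relation among the vectors $\phi_n|v\rangle$
is inherited by the coefficients of each $\Phi_k$.
This is enough to determine them:

\begin{Theorem}
\label{thm-wave}
If $\tau$ has BKP-affine coordinates $a_{n,m}$, then
\begin{equation}
\label{eq-Phi-affine}
\Phi_k=z^k+\sum_{i\geq1}2(-1)^i(a_{k,i}-a_{k,0}a_{0,i})z^{-i},
\qquad k\geq0.
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{eq-comm}, $A$ commutes with $\phi_j$ for $j>0$,
and for $i\geq0$ we have
\begin{equation*}
[A,\phi_{-i}]=-2(-1)^i\sum_{j\geq0}a_{j,i}\phi_j,
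\qquad
[A,[A,\phi_{-i}]]=4(-1)^ia_{0,i}\sum_{j\geq0}a_{j,0}\phi_j.
\end{equation*}
The next commutator is zero because $a_{0,0}=0$.
(This computation is standard, cf.\ \cite[\S7.3.4]{hb}.)
For $i\geq1$ the operator $e^A\phi_{-i}e^{-A}$ kills $|v\rangle=e^A|0\rangle$, that is,
\begin{equation}
\label{eq-relation}
\phi_{-i}|v\rangle=2(-1)^i\sum_{j\geq0}(a_{j,i}-a_{j,0}a_{0,i})\,\phi_j|v\rangle.
\end{equation}
Write $\Phi_k=\langle\ell|\phi(z)|v\rangle$ by Lemma \ref{lem-wave}.
The normalization of $\Phi_k$ says that
$\langle\ell|\phi_j|v\rangle=\delta_{j,k}$ for $j\geq0$.
Applying $\langle\ell|$ to \eqref{eq-relation} therefore shows that
the coefficient of $z^{-i}$ in $\Phi_k$ is $2(-1)^i(a_{k,i}-a_{k,0}a_{0,i})$.
\end{proof}

The two families in Theorem \ref{thm-intro-wave} are thus
$\{\Phi_k+a_{k,0}\Phi_0\}_{k\geq0}$ and $\{\Phi_k\}_{k\geq0}$.
Since $a_{0,0}=0$, both span $U_\tau$, and Theorem \ref{thm-intro-wave} follows.

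\section{The Normalized Basis for Spin Single Hurwitz Numbers}
\label{sec-spin}

In this section we express the normalized basis for $\tau^{(r,\vartheta)}$
through a conjugate of the projection $\pi_+$.

\subsection{The tau-function}
\label{sec-spin-tau}

For an odd function $f:\bZ\to\bC$, let $\tau_f$ be the series \eqref{eq-tau} with
\begin{equation}
\label{eq-v}
|v\rangle=e^{\hf}e^{pH_{-1}}|0\rangle,
\qquad
\hf=\sum_{m>0}(-1)^mf(m)\phi_m\phi_{-m}.
\end{equation}
The operator $\hf$ is diagonal and kills $|0\rangle$, so $\tau_f(0)=1$.
The function \eqref{eq-f} is odd because $r$ is even,
and for this choice $\tau_f$ is the generating series $\tau^{(r,\vartheta)}$
of disconnected spin single Hurwitz numbers;
see \cite{gkl,le}, and \cite[\S4.1]{jwy} for this normalization.

\subsection{Computation of the normalized basis}
\label{sec-spin-basis}

Define invertible operators $D$ and $G$ on $\cH$ by
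\begin{equation*}
D\Big(\sum_kc_kz^k\Big)=\sum_ke^{-f(k)}c_kz^k,
\qquad
G=D\circ e^{-p/z},
\end{equation*}
where $e^{-p/z}$ acts by multiplication.
The operator $G^{-1}$ preserves $\cH_-$, and
\begin{equation}
\label{eq-Ginv}
G^{-1}z^k=e^{f(k)}z^ke^{p/z}.
\end{equation}

\begin{Proposition}
\label{prop-basis}
Let $\{\Phi_k\}_{k\geq0}$ be the normalized basis for $\tau_f$,
and set $\Phi_k=0$ for $k<0$.
Then, with $\Pi=G\pi_+G^{-1}$, we have
\begin{equation*}
\Phi_k=\Pi z^k,\qquad k\in\bZ.
\end{equation*}
In particular, $\Phi_0=G\pi_+(e^{p/z})=G(1)$.
\end{Proposition}

\begin{proof}
By \eqref{eq-comm} and the oddness of $f$,
we have $[\hf,\phi_k]=f(k)\phi_k$ and $[H_{-1},\phi_k]=\phi_{k+1}$ for all $k\in\bZ$.
Exponentiating gives
\begin{equation*}
\phi(z)e^{\hf}=e^{\hf}\,D\phi(z),
\qquad
\phi(z)e^{pH_{-1}}=e^{pH_{-1}}\,e^{-p/z}\phi(z).
\end{equation*}
For $k\geq0$, Lemma \ref{lem-wave} now provides a covector $\langle\ell|$ with
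\begin{equation*}
\Phi_k=\langle\ell|\phi(z)e^{\hf}e^{pH_{-1}}|0\rangle
=G\,\langle\ell|e^{\hf}e^{pH_{-1}}\phi(z)|0\rangle.
\end{equation*}
As $\phi(z)|0\rangle$ contains no negative powers of $z$,
we get $G^{-1}\Phi_k\in\cH_+$, that is, $\Pi\Phi_k=\Phi_k$.
On the other hand $\Pi$ kills $\cH_-$, because $G^{-1}$ preserves $\cH_-$.
Hence $\Pi z^k=\Pi\Phi_k=\Phi_k$ for $k\geq0$, and $\Pi z^k=0$ for $k<0$.
\end{proof}

\subsection{Explicit formulas and BKP-affine coordinates}

The next corollary is not used in \S\ref{sec-KS}.
It shows that our $\Phi_k$ are the explicit series of \cite[\S5.1]{jwy},
and it recovers the affine coordinates found in \cite[\S4.2]{jwy}.

\begin{Corollary}
Put $b_n=p^ne^{f(n)}/n!$. The normalized basis for $\tau_f$ is
\begin{equation}
\label{eq-Phi-explicit}
\Phi_k=z^k+\sum_{i\geq1}(-1)^i\frac{i}{k+i}\,b_kb_i\,z^{-i},
\qquad k\geq0,
\end{equation}
and the BKP-affine coordinates of $\tau_f$ are
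\begin{equation*}
a_{0,n}=-a_{n,0}=\frac{b_n}{2},
\qquad
a_{n,m}=\frac{b_nb_m}{4}\cdot\frac{m-n}{m+n},
\qquad n,m>0.
\end{equation*}
\end{Corollary}

\begin{proof}
By Proposition \ref{prop-basis} and \eqref{eq-Ginv},
$\Phi_k=e^{f(k)}D\big(z^kR_k(p/z)\big)$,
where $R_k(x)=e^{-x}\sum_{j=0}^kx^j/j!$.
Integrating $R_k'(x)=-e^{-x}x^k/k!$ gives
\begin{equation*}
R_k(x)=1+\sum_{i\geq1}\frac{(-1)^ix^{k+i}}{k!\,(i-1)!\,(k+i)},
\end{equation*}
and \eqref{eq-Phi-explicit} follows since $Dz^{-i}=e^{f(i)}z^{-i}$.
Comparison with \eqref{eq-Phi-affine} yields
$a_{k,i}-a_{k,0}a_{0,i}=\frac{i}{2(k+i)}b_kb_i$.
Taking $k=0$ gives $a_{0,i}=b_i/2$,
and then $a_{k,i}=\big(\frac{i}{2(k+i)}-\frac14\big)b_kb_i$ for $k>0$.
\end{proof}

\section{Kac-Schwarz Operators and the Quantum Spectral Curve}
\label{sec-KS}

In this section we conjugate \eqref{eq-three} by $G$ and obtain Theorem \ref{thm-intro-KS}.
From now on $f$ is the function \eqref{eq-f}.

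\subsection{Main result}

We prove Theorem \ref{thm-intro-KS} in the following form:

\begin{Theorem}
\label{thm-KS}
The operators \eqref{eq-PQ} are $P=G\pd_zG^{-1}$ and $Q=GzG^{-1}$.
They satisfy
\begin{equation}
\label{eq-three-conj}
[P,Q]=1,\qquad
P\Pi h=\Pi Ph,\qquad
Q\Pi h=\Pi Qh-\Res(G^{-1}h)\,\Phi_0
\end{equation}
for every $h\in\cH$.
Consequently \eqref{eq-action} holds,
both operators preserve $U_{\tau^{(r,\vartheta)}}$, and $P\Phi_0=0$.
\end{Theorem}

\begin{Remark}
We recall from \cite[\S5.1]{jwy} the classical curve which $P$ quantizes.
Set $x=z^{-1}$, $\hat y=\hbar x\pd_x$, $\beta=\hbar^r$ and $p=\hbar^{-1}$. Then
\begin{equation*}
\hbar P=-E_1x\hat y-E_2x^2,
\qquad
E_l=\exp\Big(\frac{l}{r+1}\sum_{i=0}^r(\hat y-l\hbar)^i\hat y^{r-i}\Big).
\end{equation*}
Replacing $\hat y$ by a commuting variable $y$ and $\hbar$ by $0$
in the right-hand sides gives $-xe^{y^r}(y+xe^{y^r})$.
Its zero locus in $\bC^*\times\bC$ is the curve $x=-ye^{-y^r}$.
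Up to a change of coordinates, this is the spectral curve of the topological recursion
conjectured in \cite{gkl} and established in \cite{as}.
\end{Remark}

\subsection{Proof of Theorem \ref{thm-KS}}

The exponent in \eqref{eq-E} multiplies $z^k$ by
\begin{equation*}
\frac{l\beta}{r+1}\sum_{i=0}^r(k+l)^ik^{r-i}=f(k+l)-f(k).
\end{equation*}
Hence, for all $k\in\bZ$,
\begin{equation}
\label{eq-monomial}
\begin{split}
Pz^k&=ke^{f(k)-f(k-1)}z^{k-1}-pe^{f(k)-f(k-2)}z^{k-2},\\
Qz^k&=e^{f(k)-f(k+1)}z^{k+1}.
\end{split}
\end{equation}
In other words,
\begin{equation*}
P=D(\pd_z-pz^{-2})D^{-1}=G\pd_zG^{-1},
\qquad
Q=DzD^{-1}=GzG^{-1}.
\end{equation*}

The first identity in \eqref{eq-three} is the Leibniz rule.
The second holds because $\pd_z$ preserves both $\cH_+$ and $\cH_-$.
The third holds because $z^{-1}$ is the only monomial
that multiplication by $z$ moves from one summand to the other.
Conjugating these identities by $G$, and using $G(1)=\Phi_0$, gives \eqref{eq-three-conj}.

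Finally, take $h=z^k$ with $k\geq0$ in \eqref{eq-three-conj}.
By Proposition \ref{prop-basis} and \eqref{eq-Ginv},
\begin{equation*}
P\Phi_k=\Pi(Pz^k),
\qquad
Q\Phi_k=\Pi(Qz^k)-\frac{p^{k+1}e^{f(k)}}{(k+1)!}\Phi_0.
\end{equation*}
Since $\Pi$ replaces each monomial $z^j$ on the right of \eqref{eq-monomial} by $\Phi_j$,
these are the formulas \eqref{eq-action}.
They show that $P$ and $Q$ preserve $U_{\tau^{(r,\vartheta)}}=\Span\{\Phi_k\}_{k\geq0}$
and that $P\Phi_0=0$.
\qed

\end{document}
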